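\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}{Claim}

\DeclareMathOperator\Ev{Spec}
\DeclareMathOperator\nullsp{nullsp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{An elementary approach to arithmetic completely regular codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the completely regular partitions of a Hamming graph
whose eigenvalues form an arithmetic progression. Koolen, Lee, Martin and Tanaka
proved that, for covering radius at least three, the quotient is a folded cube,
a Hamming graph, a Doob graph or the incidence graph of a $2$-$(16,6,2)$ design.
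Their proof combines Leonard's Theorem with three classification theorems for
distance-regular graphs. We give a direct proof, by linear algebra and counting,
which uses none of these four results. Their classification of the linear
arithmetic completely regular codes then follows by a short argument.
\end{abstract}

\section{Introduction}
\label{Sec:intro}

In this paper, we give an elementary proof of the main theorem of Koolen, Lee,
Martin and Tanaka \cite[Theorem~3.7]{KLMT} on {\em arithmetic} completely regular
codes, that is, completely regular codes in a Hamming graph with equally spaced
eigenvalues. The theorem lists the possible quotient graphs of a completely
regular partition into such codes when the covering radius is at least three.
For a survey, see \cite[Section~12.3.2]{DKT}.

The proof in \cite{KLMT}, which is the only one known to us, is a reduction to
several substantial results. The theory of Leonard codes \cite{KLM} shows that
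the quotient is $Q$-polynomial. Leonard's Theorem \cite{Leonard,BI} divides such
graphs into seven types, of which two remain. For one of them, Terwilliger's
classification \cite{TIIB} gives the parameters of a folded cube, and
\cite[Theorem~9.2.7]{BCN} gives the graph. The other is settled by Egawa's
characterization \cite{Egawa} of the Hamming and Doob graphs.

Here none of these results is assumed. Beyond linear algebra, we need only the
eigenspaces of the Hamming graph and the basic facts on distance-regular graphs
recalled in Section~\ref{Sec:prelim}. Two observations account for most of the
saving. First, the equal spacing gives two linear equations for each pair
$b_i,c_i$ of intersection numbers of the quotient. The equations for $i=1,2$,
together with integrality and the bound $c_2\ge2$ inherited from the Hamming
graph, already determine the family to which the quotient belongs. Second, for
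Hamming parameters, the parallelogram law shows that a non-complete component of
a local graph has exactly $2a_1+2$ vertices, and a count then shows that it is a
hexagon. Thus we also avoid the classification of root systems and of graphs with
smallest eigenvalue $-2$.

Several of our tools come from earlier work. Equation \eqref{Edg} is a
Dolan--Grady relation \cite{DG}, and the method of comparing entries in such
relations is due to Terwilliger \cite{Tsub}. Entrywise powers of an eigenvector
are used in \cite{KLM} to recover the parameters of a code. The idea that a
multiplicity smaller than the valency forces an eigenvalue of the local graph is
again Terwilliger's \cite{Tfeas}. Representations by roots were applied to
characterization problems of this kind by Terwilliger \cite{Troot} and Neumaier
\cite{Neumaier}, and the local structure of graphs of Hamming type was studied
by Nomura \cite{Nomura}. Liu and Meng \cite[Lemma~3.4]{LM} recently derived a
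product decomposition from a Euclidean embedding when the local graphs are
disjoint unions of cliques. Finally, we label vertices by subsets as in the usual
characterizations of the cube (cf.~Mulder \cite{Mulder}).

The paper is organized as follows. After the preliminaries, we find the
intersection array of the quotient in Proposition~\ref{Parray}. The graphs having
the resulting arrays are identified in Propositions~\ref{Phamming}
and~\ref{Pfolded}; these two statements are the known results quoted above, and
we prove them in full. In Section~\ref{Subsec:classification} we deduce the main
theorem (Theorem~\ref{Tmain}) and the classification of the linear codes
(Theorem~\ref{Tlinear}).

\section{Preliminaries and definitions}
\label{Sec:prelim}

The material in this section is standard; see Sections~4.1 and~11.1 of
\cite{BCN}. We write $\one$ and $J$ for the all ones vector and matrix.

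\subsection{Distance-regular graphs}
\label{Subsec:drg}

Let $\Sigma$ be a finite connected graph with vertex set $V\Sigma$, distance $d$
and diameter $D$. We write $\Sigma_i(x)$ for the set of vertices at distance $i$
from $x$, and $\Sigma(x)$ for the {\em local graph} induced on $\Sigma_1(x)$.
Assume that $\Sigma$ is {\em distance-regular}: each $y\in\Sigma_i(x)$ has $c_i$,
$a_i$ and $b_i$ neighbors in $\Sigma_{i-1}(x)$, $\Sigma_i(x)$ and
$\Sigma_{i+1}(x)$ respectively, where these numbers depend only on $i$. The
valency is $k:=b_0$, each local graph is regular of valency $a_1$, and the
numbers $k_i:=|\Sigma_i(x)|$ satisfy $k_ib_i=k_{i+1}c_{i+1}$.

Let $A$ be the adjacency matrix. We regard a sequence $f=(f_0,\dots,f_D)$ as a
function of the distance from a fixed vertex. The Laplacian $kI-A$ acts on these
functions as the tridiagonal matrix $L$ given by
\begin{equation*}
	(Lf)_i=c_i(f_i-f_{i-1})+b_i(f_i-f_{i+1}),
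\end{equation*}
which is self-adjoint for $\langle f,g\rangle:=|V\Sigma|^{-1}\sum_ik_if_ig_i$.
The eigenvalues of $L$ are simple, and they are the distinct eigenvalues of
$kI-A$. Suppose that $Lu=\tau u$ with $\tau\ne0$ and $u_0=1$, and let $m$ be the
multiplicity of $\tau$ for $kI-A$. Then $\langle u,u\rangle=1/m$, and the
orthogonal projection onto the corresponding eigenspace has entries
$mu_{d(x,y)}/|V\Sigma|$.

It is convenient to replace $u$ by $h:=\frac{k}{\tau}(\one-u)$. We have $h_0=0$,
$h_1=1$ and
\begin{equation}
\label{Eh}
	Lh=\tau h-k\one,\qquad \langle h,\one\rangle=\frac{k}{\tau},\qquad
	\langle h,Lh\rangle=\frac{k^2}{\tau m}.
\end{equation}
Rescaling the columns of the projection, we obtain vectors
$\bar x\in\mathbb{R}^m$ $(x\in V\Sigma)$ with
\begin{equation}
\label{Erep}
	\|\bar x-\bar y\|^2=2h_{d(x,y)},\qquad
	\sum_{z\sim x}(\bar z-\bar x)=-\tau\bar x\neq0 .
\end{equation}

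\begin{lemma}
\label{Lincreasing}
If $\tau$ is the smallest non-zero eigenvalue of $L$, then $h$ is strictly
increasing.
\end{lemma}

\begin{proof}
Modulo constants, a sequence $f$ is determined by its differences
$g_i=f_i-f_{i-1}$ $(1\le i\le D)$, and those of $Lf$ are
$(b_{i-1}+c_i)g_i-c_{i-1}g_{i-1}-b_ig_{i+1}$. So $L$ acts on differences as a
tridiagonal matrix with negative entries next to the diagonal and with smallest
eigenvalue $\tau$. By the Perron--Frobenius Theorem, all differences of $h$ have
the sign of $h_1-h_0=1$.
\end{proof}

\subsection{Completely regular codes and partitions}

A partition of the vertices of a connected regular graph $\Gamma$ is
{\em equitable} if, for any two cells $P$ and $P'$ (possibly equal), all vertices
of $P$ have the same number of neighbors in $P'$. These numbers form the
{\em quotient matrix}. For a {\em code} $C$, that is, a nonempty set of vertices,
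let $C_0,\dots,C_\rho$ be the nonempty sets $C_i:=\{x\,|\,d(x,C)=i\}$; here
$\rho$ is the {\em covering radius}. The code is {\em completely regular} if
these sets form an equitable partition. Then $\Ev(C)$ denotes the set of
eigenvalues of the quotient matrix, and $\gamma_i$ and $\beta_i$ denote the
numbers of neighbors of a vertex of $C_i$ in $C_{i-1}$ and in $C_{i+1}$.

A {\em completely regular partition} $\Pi$ is an equitable partition into
completely regular codes which all have the same numbers $\gamma_i,\beta_i$.
Their common spectrum is $\Ev(\Pi)$. The {\em quotient graph} $\Gamma/\Pi$ has
the cells as vertices, distinct cells being adjacent when some edge joins them.

\begin{prop}[cf.~{\cite[Section~11.1]{BCN}}]
\label{Pquotient}
Let $\Pi$ be a completely regular partition with covering radius $\rho\ge1$.
Then $\Gamma/\Pi$ is distance-regular with diameter $\rho$, $c_i=\gamma_i/\gamma_1$
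and $b_i=\beta_i/\gamma_1$. For $C\in\Pi$, the Laplacian of $\Gamma$ acts on the
functions $x\mapsto f_{d(x,C)}$ as $\gamma_1L$.
\end{prop}

\begin{proof}
As $\Pi$ is equitable, a walk in $\Gamma/\Pi$ can be lifted starting from any
vertex of its first cell. So $d(x,C)$ is the distance in $\Gamma/\Pi$ from the
cell of $x$ to $C$. In particular, $x$ has $\gamma_1$ neighbors in each cell
adjacent to its own, and the assertions follow.
\end{proof}

\section{Quotients of the Hamming graph}
\label{Sec:Hnq}

The Hamming graph $H(n,q)$ is the cartesian product of $n$ copies of $K_q$. Its
Laplacian has eigenvalues $qj$ $(0\le j\le n)$, with eigenspaces $V_j$, say. The
sum $V_0+\dots+V_j$ is spanned by the functions which depend on at most $j$
coordinates, and we say that its members have {\em degree} at most $j$. Clearly
the degree of a product is at most the sum of the degrees.

A {\em Doob graph} is a cartesian product of at least one Shrikhande graph and any
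number of copies of $K_4$; the Shrikhande graph has $16$ vertices, $c_2=2$,
$a_2=4$, and hexagons as local graphs. The {\em folded $k$-cube} arises from the
cube on the subsets of a $k$-set by identifying each subset with its complement.

\subsection{The intersection array}
\label{Subsec:array}

In this subsection, $\Pi$ is a completely regular partition of $\Gamma=H(n,q)$
with covering radius $\rho\ge2$ and
\begin{equation}
\label{Earith}
	\Ev(\Pi)=\{\,n(q-1)-qtj \,|\, 0\le j\le\rho\,\}
\end{equation}
for some $t$. Put $\Sigma:=\Gamma/\Pi$, $D:=\rho$ and $\tau:=qt/\gamma_1$, and
fix $C\in\Pi$. By Proposition~\ref{Pquotient}, $L$ has an orthogonal basis of
eigenvectors $v_0=\one,v_1,\dots,v_D$ with $Lv_j=j\tau v_j$, and $v_j$ lies in
$V_{tj}$ when viewed as a function of $d(x,C)$. Let $h$ and $m$ belong to $\tau$
as in Section~\ref{Subsec:drg}, and put $\kappa:=2k/m$.

\begin{lemma}
\label{Linteger}
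The number $\tau$ is an integer, and $c_2\ge2$.
\end{lemma}

\begin{proof}
Since $qt$ is a Laplacian eigenvalue of $\Gamma$, the algebraic integer $\tau$ is
rational. Next, take adjacent vertices $x\in C_2$ and $z\in C_1$. Each of the
$\gamma_1$ neighbors $y$ of $z$ in $C$ differs from $x$ in two coordinates, so $x$
and $y$ have a second common neighbor. It lies in $C_1$ and determines $y$. Hence
$\gamma_2>\gamma_1$, that is, $c_2>1$.
\end{proof}

The next lemma turns the equal spacing of the eigenvalues into linear equations.

\begin{lemma}
\label{Lequations}
There is a real number $\eps$ such that the numbers $\delta_i:=1-(i-1)\eps$
satisfy $h_i-h_{i-1}=\delta_i>0$ for $1\le i\le D$. Moreover, for $0\le i\le D$,
\begin{align}
	b_i\delta_{i+1}-c_i\delta_i&=k-\tau h_i, \label{Efirst}\\
	b_i\delta_{i+1}^2+c_i\delta_i^2&=k-\tau h_i+\kappa h_i. \label{Esecond}
\end{align}
\end{lemma}

\begin{proof}
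Let $H:=\operatorname{diag}(h_0,\dots,h_D)$. As a function on $\Gamma$, the
product $Hv_j$ has degree at most $t+tj$, so it is a combination of the $v_\ell$
with $\ell\le j+1$. Being self-adjoint, $H$ is therefore tridiagonal in the basis
$v_0,\dots,v_D$. In this basis, the map $X\mapsto LX-XL$ multiplies each entry of
a tridiagonal matrix by $0$ or $\pm\tau$. Applying it three times gives
\begin{equation}
\label{Edg}
	L^3H-3L^2HL+3LHL^2-HL^3=\tau^2(LH-HL).
\end{equation}
In the standard basis, the $(i,i+3)$-entry of \eqref{Edg} reads
\begin{equation*}
	b_ib_{i+1}b_{i+2}\,(h_{i+3}-3h_{i+2}+3h_{i+1}-h_i)=0\qquad(0\le i\le D-3).
\end{equation*}
So the differences of $h$ form an arithmetic progression. They are positive by
Lemma~\ref{Lincreasing}, and \eqref{Efirst} is the first equation in \eqref{Eh}.

Let $g_i$ be the left side of \eqref{Esecond}. With entrywise products,
\begin{equation*}
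	g=2h\,(Lh)-L(h^2)=(2\tau I-L)(h^2)-2kh .
\end{equation*}
Now $h^2$ is a combination of $v_0,v_1,v_2$, and $2\tau I-L$ annihilates $v_2$.
As $g_0=k$, we get $g=k\one+\sigma h$ for some $\sigma$. Finally,
$\langle g,\one\rangle=2\langle h,Lh\rangle$, so \eqref{Eh} gives
$k+\sigma k/\tau=\kappa k/\tau$. Thus $\sigma=\kappa-\tau$.
\end{proof}

\begin{prop}
\label{Parray}
If $D\ge3$, then one of the following holds:
\begin{enumerate}
\item $c_i=i$ and $b_i=(D-i)(\tau-1)$ for $0\le i\le D$;
\item $c_i=i$ and $b_i=k-i$ for $0\le i<D$, and $(k,c_D)$ is $(2D+1,D)$ or
$(2D,2D)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i=1$, equation \eqref{Efirst} says $b_1\delta_2=k+1-\tau$. Using
$k=b_1+a_1+1$, and then subtracting \eqref{Efirst} from \eqref{Esecond}, we find
\begin{equation}
\label{Eone}
	\eps b_1=\tau-a_1-2,\qquad \kappa=2-\eps b_1\delta_2 .
\end{equation}
In particular, $\eps$ is rational. We distinguish three cases.

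Suppose that $\eps<0$. Then $\kappa>2$, so $m<k$, and the $k$ vectors
$\bar z-\bar x$ $(z\sim x)$ at a vertex $x$ are linearly dependent. By
\eqref{Erep}, their Gram matrix is
\begin{equation*}
	G=(2-\eps)I+(1-\eps)B+\eps J,
\end{equation*}
where $B$ is the adjacency matrix of $\Sigma(x)$. The vector $\one$ is an
eigenvector of $G$, and its eigenvalue is non-zero because the $k$ vectors have
non-zero sum. So a null vector of $G$ is orthogonal to $\one$, and is an
eigenvector of $B$ with eigenvalue $-1-\frac{1}{1-\eps}$. This is a rational
number strictly between $-2$ and $-1$, so it is not an algebraic integer, a
contradiction.

Suppose that $\eps=0$. Then $\delta_i=1$, $h_i=i$ and $\kappa=2$. So
\eqref{Efirst} and \eqref{Esecond} give $c_i=i$ and $b_i=k-(\tau-1)i$, and (a)
follows from $b_D=0$.

Suppose that $\eps>0$. For $i=2$, subtract $\delta_3$ times \eqref{Efirst} from
\eqref{Esecond}. Since $h_2=1+\delta_2=2-\eps$, we obtain
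\begin{align*}
	c_2\delta_2(2-3\eps)&=2\eps(k-\tau h_2)+\kappa h_2\\
	&=2\eps\bigl((b_1-\tau)\delta_2-1\bigr)+(2-\eps b_1\delta_2)(2-\eps)\\
	&=\delta_2(4-2\eps\tau+\eps^2b_1).
\end{align*}
By \eqref{Eone}, this becomes
\begin{equation}
\label{Etwo}
	(c_2-2)(2-3\eps)=\eps\,(4-\tau-a_1).
\end{equation}
Here $2-3\eps>\eps$ because $\delta_3>0$. So $c_2\ge2$ gives $\tau+a_1\le4$,
whereas \eqref{Eone} gives $\tau\ge a_1+3$. Hence $a_1=0$ and $\tau\in\{3,4\}$.
For $\tau=3$, equation \eqref{Etwo} would give $0<c_2-2<1$. Thus $\tau=4$ and
$\eps=2/(k-1)$, so that
\begin{equation*}
	\delta_i=\frac{k+1-2i}{k-1},\qquad h_i=\frac{i(k-i)}{k-1},\qquad
	\kappa=\frac{4}{k-1}.
\end{equation*}
From $\delta_D>0$ we get $k\ge2D$. Substitution shows that the pair $(k-i,i)$
solves the linear system \eqref{Efirst}, \eqref{Esecond} for $(b_i,c_i)$. The
determinant $\delta_i\delta_{i+1}(\delta_i+\delta_{i+1})$ of this system is
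positive for $0<i<D$, so $(b_i,c_i)=(k-i,i)$ in this range. For $i=D$ the
determinant must vanish, since $b_D=0\ne k-D$. Hence $k=2D+1$ or $k=2D$, and
\eqref{Efirst} gives $c_D=D$ or $c_D=2D$, respectively.
\end{proof}

\subsection{Graphs with the parameters of a Hamming graph}
\label{Subsec:hamming}

Now let $\Sigma$ be any distance-regular graph with $D\ge2$ and with the array of
Proposition~\ref{Parray}(a). Put $a:=\tau-2$, so that $a_i=ia$. Since
$b_i-c_i=k-\tau i$, the sequence $u_i=1-\tau i/k$ satisfies $Lu=\tau u$, and
$h_i=i$. By \eqref{Erep}, we may therefore identify the vertices with points of a
Euclidean space in such a way that $\|x-y\|^2=2d(x,y)$.

For any quadrilateral $x,z,y,w$, the number $\|x+y-z-w\|^2$ is the sum of the
squares of the four sides minus the sum of the squares of the two diagonals.
Consequently
\begin{equation}
\label{Epar}
	x+y=z+w\qquad\text{for every induced $4$-cycle $x,z,y,w$.}
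\end{equation}

\begin{lemma}
\label{Llocal}
If a component of a local graph $\Sigma(x)$ is not complete, then $a=2$ and the
component is a hexagon.
\end{lemma}

\begin{proof}
The component contains an induced path $w,z,z'$. So $a\ge2$, and $z$ and $w$ have
at most $a-2$ common neighbors in $\Sigma(x)$. Hence they have a common neighbor
$y\in\Sigma_2(x)$. Let $T$ be the set of neighbors of $x$ at distance at most two
from $y$. Then $|T|=c_2+a_2=2a+2$.

We first show that no edge of $\Sigma(x)$ leaves $T$. Suppose that $v\in T$ is
adjacent to $p\in\Sigma(x)$, where $d(p,y)=3$. As $c_3=3$, we may let $x,v,v'$ be
the neighbors of $p$ in $\Sigma_2(y)$, and $z,w,s$ the neighbors of $y$ in
$\Sigma_2(p)$. As $c_2=2$, each vertex of either triple has two neighbors in the
other. So the edges between the triples form a $6$-cycle, which is
$x,z,v,s,v',w$ after interchanging $z$ and $w$ if necessary. The non-adjacent
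vertices $v$ and $w$ have the common neighbors $x$ and $z$, and hence no others.
Thus $v\not\sim v'$ and $w\not\sim s$, and the $4$-cycles $p,v,s,v'$ and
$y,w,v',s$ are induced. Now \eqref{Epar} gives $v-p=s-v'=y-w$. This is impossible,
since taking inner products with $p-y$ yields
\begin{align*}
	(v-p)\cdot(p-y)&=d(v,y)-d(v,p)-d(p,y)=-2,\\
	(y-w)\cdot(p-y)&=d(w,p)-d(w,y)-d(p,y)=-2,
\end{align*}
so that the parallelogram $p,v,y,w$ would have $v+w=p+y$ and
\begin{equation*}
	\|p-y\|^2+\|v-w\|^2=2\|p-v\|^2+2\|p-w\|^2,
\end{equation*}
that is, $6+4=4+8$.

So $T$ is a union of components of $\Sigma(x)$. Each component has at least $a+1$
vertices and ours has more, so ours is $T$ itself.

Take $c\in T$, and let $N$ be the set of its $a$ neighbors in $T$. As $T$ is
connected and $a$-regular, $N$ is not a clique. Two non-adjacent vertices of $N$
have the common neighbors $x$ and $c$, and hence none in $N$. So $N$ is
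disconnected, and the number $\nu$ of ordered pairs of distinct non-adjacent
vertices in $N$ is at least $2(a-1)$. By regularity, $\nu$ is also the number of
edges from $N$ to the $a+1$ vertices of $T\setminus(N\cup\{c\})$. Each of these
shares the neighbor $x$ with $c$, and so has at most one neighbor in $N$. Hence
\begin{equation*}
	2(a-1)\le\nu\le a+1,
\end{equation*}
and $a\le3$. If $a=3$, then $\nu=4$ and $N$ contains exactly one edge. This holds
for every $c$, so the eight vertices of $T$ are partitioned into triangles, which
is absurd. Thus $a=2$, and $T$ is a hexagon.
\end{proof}

\begin{prop}[Egawa \cite{Egawa}]
\label{Phamming}
The graph $\Sigma$ is $H(D,\tau)$ or a Doob graph.
\end{prop}

\begin{proof}
By a {\em class} at $x$ we mean a set of vectors $\{z-x\,|\,z\in T\}$, where $T$
is a component of $\Sigma(x)$. For $z,w\in\Sigma(x)$ we have
$(z-x)\cdot(w-x)=2-d(z,w)$, so distinct classes at $x$ are orthogonal.

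\begin{claim}
\label{Ctransport}
If $x+e$ is a neighbor of $x$, then the classes at $x$ not containing $e$ are the
classes at $x+e$ not containing $-e$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Ctransport}]
Let $R$ be a class at $x$ with $e\notin R$, and let $f\in R$. Then $x+e$ and $x+f$
are non-adjacent, and their second common neighbor is not adjacent to $x$. By
\eqref{Epar}, it is $x+e+f$. So $x+e+R$ is a connected $a$-regular subgraph of
$\Sigma(x+e)$, and hence a component. Also $-e\notin R$, as $e$ is orthogonal to
$R$. The converse follows by symmetry.
\end{proof}

Move the origin to a vertex, and let $R_1,\dots,R_r$ be the classes there. Let
$F_j$ be the union of the walks from $0$ which have no step in
$\bigcup_{\ell\ne j}R_\ell$. By Claim~\ref{Ctransport}, the classes at a vertex
$y$ of $F_j$ are the $R_\ell$ $(\ell\neq j)$ and one further class $R_j(y)$, which
consists of the steps from $y$ to its neighbors in $F_j$.

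\begin{claim}
\label{Csum}
If $y_j\in VF_j$ for $1\le j\le r$, then $y:=y_1+\dots+y_r$ is a vertex of
$\Sigma$, and its distinct classes are $R_1(y_1),\dots,R_r(y_r)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Csum}]
We use induction on the sum of the distances from $0$ to $y_j$ in $F_j$. We have
just dealt with the case where at most one $y_j$ is non-zero, so assume that
$y_1,y_2\ne0$, say. Let $y_1+e$ be a neighbor of $y_1$ in $F_1$ which is closer to
$0$. By induction, $y+e$ is a vertex, and its class $R_1(y_1+e)$ contains $-e$. So
$y$ is a vertex. By Claim~\ref{Ctransport}, its classes are the $R_j(y_j)$
$(j\ne1)$ and one further class, which contains $e$. The same argument with $y_2$
in place of $y_1$ shows that $R_1(y_1)$ is a class at $y$. It contains $e$, so it
is that further class.
\end{proof}

By Claim~\ref{Csum}, the $F_j$ lie in mutually orthogonal subspaces. So the map
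$(y_1,\dots,y_r)\mapsto y_1+\dots+y_r$ from the cartesian product
$F_1\times\dots\times F_r$ to $\Sigma$ is injective. It takes the neighbors of
each vertex onto the neighbors of its image, and $\Sigma$ is connected, so it is
an isomorphism.

It remains to identify a factor $F=F_j$. Since $|R_j(y)|$ does not depend on $y$,
Lemma~\ref{Llocal} shows that either $F=K_\tau$, or $\tau=4$ and every local graph
of $F$ is a hexagon. Consider the second case. Distances add in a cartesian
product, so $F$ inherits $c_2=2$ and $a_2=4$, and has diameter two. Let $z_i$
$(i\in\mathbb{Z}_6)$ be the hexagon around a vertex $x$. The remaining vertices
are six vertices $p_i\sim z_i,z_{i+1}$ and three vertices
$w_i=w_{i+3}\sim z_i,z_{i+3}$. The hexagon around $z_i$ forces
$w_i\sim p_{i-1},p_i$, and this accounts for all edges at the $w_i$. The hexagon
around $p_i$ contains the path $w_i,z_i,z_{i+1},w_{i+1}$. It cannot contain
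$p_{i\pm1}$, which are adjacent to inner vertices of this path, or $p_{i+3}$,
which is adjacent to both ends. So $p_i\sim p_{i\pm2}$. All edges are now
determined, and hence $F$ is the Shrikhande graph.
\end{proof}

\subsection{Graphs with the parameters of a folded cube}

\begin{prop}[cf.~{\cite[Theorem~9.2.7]{BCN}}]
\label{Pfolded}
Let $\Sigma$ be a distance-regular graph with $k\ge5$ and with the array of
Proposition~\ref{Parray}(b). If $k\ne6$, then $\Sigma$ is the folded $k$-cube. If
$k=6$, then $\Sigma$ is the incidence graph of a $2$-$(16,6,2)$ design.
\end{prop}

\begin{proof}
If $k=6$, then $\Sigma$ is bipartite with parts of size $16$, and two vertices in
the same part have two common neighbors, as required. So assume $k\ne6$.

Fix a vertex $o$, and label each $y\in\Sigma_i(o)$, $i<k/2$, by the $i$-set
$S(y):=\Sigma_1(o)\cap\Sigma_{i-1}(y)$. We show by induction that each $i$-subset
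of $\Sigma_1(o)$ occurs once, and that adjacency between $\Sigma_{i-1}(o)$ and
$\Sigma_i(o)$ is inclusion of labels. This is clear for $i\le1$, so let $i\ge2$.
The $i$ neighbors of $y$ in $\Sigma_{i-1}(o)$ have distinct labels contained in
$S(y)$, so these are all the $(i-1)$-subsets of $S(y)$. If $S(y')=S(y)$ with
$y'\ne y$, then two of these neighbors would have three common neighbors, namely
$y$, $y'$ and one in $\Sigma_{i-2}(o)$. So the labels are distinct, and all of
them occur since $k_i=\binom{k}{i}$.

Let $k=2D+1$. As $a_{D-1}=0$, adjacent vertices of $\Sigma_D(o)$ have disjoint
labels. Each $D$-set is disjoint from exactly $D+1=a_D$ others, so adjacency
within $\Sigma_D(o)$ is disjointness. This describes the folded $k$-cube.

Let $k=2D$, where $D\ge4$. For $y\in\Sigma_D(o)$, let $\cF$ be the family of the
labels of its $2D$ neighbors. Suppose that $1\le\ell<D$ and that a $(D-\ell)$-set
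$S(w)$ lies in a member of $\cF$. Then $d(w,y)=\ell$, and the members containing
$S(w)$ label the neighbors of $y$ in $\Sigma_{\ell-1}(w)$. Hence
\begin{equation}
\label{Efamily}
	\text{each $(D-\ell)$-set lies in exactly $0$ or $\ell$ members of $\cF$.}
\end{equation}
Fix $S\in\cF$. By \eqref{Efamily} with $\ell=2$, for each $j\in S$ there is a
unique $j^*\notin S$ such that $(S\setminus\{j\})\cup\{j^*\}\in\cF$. For distinct
$i,j\in S$, three members of $\cF$ contain $S\setminus\{i,j\}$. Removing this set
from them leaves three pairs, which cover each point zero or two times and so form
a triangle. Thus $i^*=j^*$. It follows that $S$ lies in a unique $D$-set $X$ all
of whose $(D-1)$-subsets belong to $\cF$. So $\cF$ is the disjoint union of the
families of $(D-1)$-subsets of two $D$-sets $X$ and $X'$. A point of $X\cap X'$
would lie in $2(D-1)$ members, contrary to \eqref{Efamily}; hence $X'$ is the
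complement of $X$. As $c_2=2$, distinct vertices $y$ give distinct pairs
$\{X,X'\}$, and all complementary pairs occur since $k_D=\frac12\binom{2D}{D}$.
Again we have the folded $k$-cube.
\end{proof}

\subsection{Classification}
\label{Subsec:classification}

We can now put the pieces together.

\begin{theorem}[{\cite[Theorem~3.7]{KLMT}}]
\label{Tmain}
Let $\Pi$ be a completely regular partition of $\Gamma=H(n,q)$ with covering
radius $\rho\ge3$, whose eigenvalues satisfy \eqref{Earith} for some $t$. Then the
diameter of $\Gamma/\Pi$ is $\rho$, and this graph is
\begin{enumerate}
\item a folded cube, or
\item a Hamming graph, or
\item a Doob graph, or
\item the incidence graph of a $2$-$(16,6,2)$ design, with intersection array
$\{6,5,4;1,2,6\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The quotient is distance-regular with diameter $\rho$ by
Proposition~\ref{Pquotient}. Its array is given by Proposition~\ref{Parray}, so
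Proposition~\ref{Phamming} or Proposition~\ref{Pfolded} applies.
\end{proof}

We finish with linear codes. The cosets of a linear completely regular code form a
completely regular partition, whose quotient is the {\em coset graph}. A linear
code is {\em reduced} if it has no word of weight one, and $\cong$ denotes monomial
equivalence. For a matrix $M$, let $M^{[\gamma]}:=[\,M\,|\cdots|\,M\,]$ with
$\gamma$ blocks. The zero codes of lengths one and two are counted as a Hamming
code and an extended binary Hamming code. For covering radius one, see also
\cite{BRZ}.

\begin{theorem}[{\cite[Theorem~3.16]{KLMT}}]
\label{Tlinear}
Let $C$ be a reduced linear completely regular code over $GF(q)$ with covering
radius $\rho\ge1$, whose eigenvalues are as in \eqref{Earith}. Let $\Sigma$ be its
coset graph. Then we have one of the following cases:
\begin{enumerate}
\item $q=2$, $\Sigma$ is a folded cube, and $C\cong\nullsp M^{[\gamma_1]}$ with
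$M=[\,I\,|\,\one\,]$;
\item $\rho=1$, $\Sigma$ is complete, and $C\cong\nullsp M^{[\gamma_1]}$ with $M$
a parity check matrix of a Hamming code;
\item $\rho=q=2$, $\Sigma=K_{k,k}$, and $C\cong\nullsp M^{[\gamma_1]}$ with $M$ a
parity check matrix of an extended Hamming code;
\item $\rho\ge2$, $\Sigma$ is a Hamming graph, and $C$ is equivalent to the
cartesian product of $\rho$ copies of a completely regular code as in (b).
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a parity check matrix of $C$, and let $W$ be its column space. Then $\Sigma$
is the Cayley graph on $W$ whose connection set $S$ consists of the non-zero
multiples of the columns. Each $s\in S$ is a multiple of exactly $\gamma_1$
columns. So $C\cong\nullsp M^{[\gamma_1]}$, where the columns of $M$ represent the
projective points of $S$. If $\rho=1$, then $S=W\setminus\{0\}$ and (b) holds.

Suppose that $\rho=2$. By Lemma~\ref{Linteger} and interlacing with an induced path
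on three vertices, the eigenvalues $\theta=k-\tau$ and $\theta'=k-2\tau$ of the
strongly regular graph $\Sigma$ are integers with $\theta\ge0$ and $\theta'\le-2$.
As $k=2\theta-\theta'$, the usual formulas $c_2=k+\theta\theta'$ and
$a_1=c_2+\theta+\theta'$ become
\begin{equation*}
	a_1=\theta(\theta'+3),\qquad c_2=2+(\theta-1)(\theta'+2).
\end{equation*}
Since $a_1\ge0$ and $c_2\ge2$, we have $\theta=0$, or $\theta'=-2$, or
$(\theta,\theta')=(1,-3)$. These give $K_{k,k}$, the array of $H(2,\tau)$, and the
array of the folded $5$-cube. So, by Propositions~\ref{Phamming} and~\ref{Pfolded}
and Theorem~\ref{Tmain}, for every $\rho\ge2$ the graph $\Sigma$ is $K_{k,k}$, a
folded $k$-cube $(k\ge5)$, an incidence graph as in Theorem~\ref{Tmain}(d), a Doob
graph or a Hamming graph. In the first three cases there are no triangles, so
$q=2$, because the multiples of any $s\in S$ form a clique.

If $\Sigma=K_{k,k}$, then the part containing $0$ is a hyperplane and $S$ is its
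complement. This is (c).

In the next two cases $|W|=2^{k-1}$, so exactly one nonempty set of columns of $M$
has sum zero. Since $k_i=\binom{k}{i}$ for $i<k/2$, distinct sets of fewer than
$k/2$ columns have distinct sums. So the dependent set has size $k$, or $k$ is even
and it has size $k-1$. The latter is impossible, as $\Sigma$ is bipartite for even
$k$. This gives (a).

If $\Sigma$ were a Doob graph, then $|W|$, and hence $q$, would be even. Each
triangle $x,y,z$ would then extend to a four-clique by $x+y+z$, which is false for
a triangle in a Shrikhande factor.

Finally, let $\Sigma=H(\rho,\tau)$, and let $W_1,\dots,W_\rho$ be the maximal
cliques through $0$. Each edge lies in a unique maximal clique. So for non-zero
$s\in W_j$, all multiples of $s$ lie in $W_j$, and the maximal clique $W_j-s$, which
contains $0$ and $-s$, equals $W_j$. Thus the $W_j$ are subspaces of size $\tau$.
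They span $W$ and $|W|=\tau^\rho$, so $W$ is their direct sum. We may therefore take
$M$ to be block diagonal, with $\rho$ equal blocks as in (b). This is (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI}
E.~Bannai and T.~Ito, {\em Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BRZ}
J.~Borges, J.~Rif\`a and V.~Zinoviev, On linear completely regular codes with
covering radius $\rho=1$. Construction and classification, arXiv:0906.0550.

\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, {\em Distance-Regular Graphs},
Springer, Berlin, 1989.

\bibitem{DKT}
E.~R.~van Dam, J.~H.~Koolen and H.~Tanaka, Distance-regular graphs,
{\em Electron. J. Combin.} (2016), \#DS22; arXiv:1410.6294.

\bibitem{DG}
L.~Dolan and M.~Grady, Conserved charges from self-duality,
{\em Phys. Rev. D} 25 (1982), 1587--1604.

\bibitem{Egawa}
Y.~Egawa, Characterization of $H(n,q)$ by the parameters,
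{\em J. Combin. Theory Ser. A} 31 (1981), 108--125.

\bibitem{KLM}
J.~H.~Koolen, W.~S.~Lee and W.~J.~Martin, Characterizing completely regular codes
from an algebraic viewpoint, {\em Contemp. Math.} 531 (2010), 223--242;
arXiv:0911.1828.

\bibitem{KLMT}
J.~H.~Koolen, W.~S.~Lee, W.~J.~Martin and H.~Tanaka, Arithmetic completely regular
codes, {\em Discrete Math. Theor. Comput. Sci.} 17:3 (2016), 59--76;
arXiv:0911.1826.

\bibitem{Leonard}
D.~A.~Leonard, Orthogonal polynomials, duality and association schemes,
{\em SIAM J. Math. Anal.} 13 (1982), 656--663.

\bibitem{LM}
C.~Liu and B.~Meng, A dichotomy for planar graph homomorphisms with nonnegative
weights, arXiv:2610.05412.

\bibitem{Mulder}
H.~M.~Mulder, $(0,\lambda)$-graphs and $n$-cubes,
{\em Discrete Math.} 28 (1979), 179--188.

\bibitem{Neumaier}
A.~Neumaier, Characterization of a class of distance regular graphs,
{\em J. Reine Angew. Math.} 357 (1985), 182--192.

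\bibitem{Nomura}
K.~Nomura, On local structure of a distance-regular graph of Hamming type,
{\em J. Combin. Theory Ser. B} 47 (1989), 120--123.

\bibitem{Tfeas}
P.~Terwilliger, A new feasibility condition for distance-regular graphs,
{\em Discrete Math.} 61 (1986), 311--315.

\bibitem{Troot}
P.~Terwilliger, Root systems and the Johnson and Hamming graphs,
{\em European J. Combin.} 7 (1986), 73--102.

\bibitem{TIIB}
P.~Terwilliger, The classification of distance-regular graphs of type IIB,
{\em Combinatorica} 8 (1988), 125--132.

\bibitem{Tsub}
P.~Terwilliger, The subconstituent algebra of an association scheme III,
{\em J. Algebraic Combin.} 2 (1993), 177--210.

\end{thebibliography}

\end{document}
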